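\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs,microtype,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
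\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\fn}{\mathfrak n}
\newcommand{\I}{\mathbf I}

\title[$F$-signatures of reductive quotient singularities]{A Verlinde formula for the $F$-signatures of reductive quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $G$ be any connected reductive group. In large characteristic $p$, we
determine the $F$-signature of the invariant ring $\Sym(W)^G$ up to an
error that is exponentially small in the size of $W$. The answer is an
explicit sum of Verlinde type in the roots of $G$ and the weights of $W$.
The bound on $p$ depends on the irreducible constituents of $W$ and not on
their multiplicities. We also show that, apart from an exponentially small
proportion, every Frobenius pushforward is a sum of modules of covariants
from one finite list. As $p$ and $W$ grow, the signature is asymptotic to
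the reciprocal of the volume of the compact form of $G$, which is the
analogue of the formula $1/|G|$ for finite groups. As applications we
find the exact asymptotics of the $F$-signatures of the Grassmannians
$\Gr(\ell,n)$ and of the generic determinantal rings of rank $\ell$, for
every $\ell$. They decay exponentially in $n$ when $p$ is fixed, and like
a power of $n$ when $p/\sqrt n\to\infty$.
\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a positively graded domain of dimension $d$ over an
algebraically closed field $k$ of characteristic $p>0$. If $a_e(R)$ is the
number of free summands of the Frobenius pushforward $F^e_*R$, then the
\emph{$F$-signature} of $R$ is
\[
 s(R)=\lim_{e\to\infty}a_e(R)/p^{ed}
\]
\cite{HL,Tucker}. We study it for the invariant ring $R=\Sym(W)^G$ of a
reductive group.

For a finite group of order prime to $p$ acting without
pseudo-reflections, $s(R)=1/|G|$ \cite{WY}. The asymptotic decomposition
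of $F^e_*R$ is also known for modular finite groups and finite group
schemes \cite{HS,HK}. For a torus, $s(R)$ is the volume of a polytope
\cite{WY,Singh,VK}. Much less is known for a nonabelian connected group,
which is never linearly reductive in characteristic $p$. Hashimoto
\cite{Has} proved that $R$ is strongly $F$-regular when $\Sym(W)$ has a
good filtration. Takagi and Yamaguchi \cite{TY} proved that $s(R)$ stays
away from zero as $p\to\infty$; see \cite{AA,LP} for general klt
singularities. Huang, Meng, Pande and Tarasova \cite{HMPT} give upper and
lower bounds for the generic determinant.

The closest earlier work concerns the Pl\"ucker ring of $\Gr(2,n)$, where
$G=\SL_2$. Raedschelders, \v Spenko and Van den Bergh listed its Frobenius
summands for $p\ge\max\{n-2,3\}$ \cite{RSVdB1,RSVdB2}. Lyle \cite{Lyle}
computed their multiplicities, obtained the limit of the signature as
$p\to\infty$, and showed that this limit is asymptotic to
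$12\sqrt{3/\pi}\,n^{-3/2}$. He also announces results for determinantal
rings of rank two. That approach needs finite Frobenius representation
type (FFRT) \cite{SVdB} together with a complete list of summands. Here we
give a formula that needs neither and applies to every connected reductive
group.

Let $G\ne1$ be a split connected reductive group over $\mathbb Z$, of
dimension $g$ and rank $r$. Write $X$ and $Y$ for the character and
cocharacter lattices of a maximal torus, $\Phi$ for the roots, and $\cW$
for the Weyl group. Weights are always listed with multiplicity. We
measure the size of a representation $V$ by its \emph{breadth} $b(V)$.
This is the least number of weights that must be deleted so that the
remaining ones fail to generate $X$ as a monoid. We have
$b(V\oplus V')\ge b(V)+b(V')$. If $G$ is semisimple and $V$ is faithful,
then $b(V)\ge1$. If $G$ is simple and $V$ is faithful and irreducible,
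then $b(V)\ge(\dim V)/3g$ by Lemma~\ref{lem:irreducible}.

Put
\[
 \Lambda_p=\{x\in Y_{\mathbb R}: p\,\alpha(x)\in\mathbb Z
             \text{ for all }\alpha\in\Phi\}
 \qquad\text{and}\qquad \Lambda_\infty=Y_{\mathbb R},
\]
and give each group the Haar measure for which its quotient by $Y$ has
mass one. For a representation $W$ with weights $w$, define
\begin{equation}\label{eq:Z}
 Z_p(W)=\frac1{|\cW|}\int_{\Lambda_p}\,
   \prod_{\alpha>0}\bigl(2\pi\alpha(x)\bigr)^2
   \prod_w\frac{\exp(2\pi i\,w(x))-1}{2\pi i\,w(x)}\,dx .
\end{equation}
A factor with $w(x)=0$ is read as $1$. When $G$ is semisimple, $\Lambda_p$
is a lattice and $Z_p(W)$ is a Riemann sum of mesh $1/p$ for the integral
$Z_\infty(W)$. When $G$ is a torus, \eqref{eq:Z} is the Fourier integral
for the polytope volume mentioned above.

Representations over $\mathbb Q$ are reduced modulo $p$ using fixed
$G$-stable lattices, and we keep the same letters for the reductions. Put
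$S=\Sym(W)$ over $k$ and $R=S^G$.

\begin{theorem}\label{thm:A}
Let $V=V_1\oplus\dots\oplus V_u$ be a representation of $G$ over
$\mathbb Q$. There is an integer $p_0$, depending only on $G$ and the
$V_i$, with the following property. Let $W=\bigoplus_iV_i^{\oplus n_i}$,
and suppose that $\nu=b(V)\min_in_i$ is at least $150g^3$. Then for every
prime $p\ge p_0$,
\[
 \bigl|s(R)-Z_p(W)\bigr|\le4^g\eta,
 \qquad\text{where}\qquad \eta=\exp\Bigl(-\frac{\nu}{600g^2}\Bigr).
\]
\end{theorem}

The theorem covers a single large representation ($W=V$) as well as many
copies of a small one. Since $p_0$ does not depend on the $n_i$, the
characteristic may stay fixed while $W$ grows. We have not optimized the
constants, but an exponentially small error is unavoidable. For
$\Gr(2,n)$ the integral $Z_\infty(W)$ is the first of the two terms in
Lyle's formula for the limit signature \cite{Lyle}, and the second term
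has exact order $(4/\pi^2)^n$.

Theorem~\ref{thm:A} comes from a description of nearly all of $F^e_*R$.
Let $T(\mu)$ be the indecomposable tilting module of highest weight $\mu$,
and put $R\{\mu\}=(T(\mu)\otimes S)^G$. Let $\chi_\mu$ be the Weyl
character, viewed as a function on $Y_{\mathbb R}/Y$. Define $Z_p(W;\mu)$
by inserting the factor $\overline{\chi_\mu(x)}$ in \eqref{eq:Z}.

\begin{theorem}\label{thm:B}
Keep the hypotheses of Theorem~\ref{thm:A}.
\begin{enumerate}
\item For every $e\ge1$, the module $F^e_*R$ is the direct sum of a module
of rank at most $\eta\,p^{ed}$ and of shifts of modules $R\{\mu\}$, where
$\mu$ lies in the zonotope $\sum_w[0,1]w$.
\item Let $\mu$ be dominant with $\langle\mu+\rho,\alpha^\vee\rangle<p$
for all $\alpha>0$, and let $a_e(\mu)$ be the multiplicity of $R\{\mu\}$
in $F^e_*R$. Then
\[
 \limsup_{e\to\infty}\Bigl|\frac{a_e(\mu)}{p^{ed}}-Z_p(W;\mu)\Bigr|
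 \le4^g\eta\,\dim T(\mu).
\]
\end{enumerate}
\end{theorem}

It is conjectured in \cite{RSVdB1} that $R$ has FFRT for $p\gg0$, and that
the summands of $F_*R$ are reductions of finitely many modules in
characteristic zero. Part~(1) proves both statements away from a summand
of relative rank $\eta$, uniformly in $e$.

Next we let $p$ tend to infinity. Let $G_c$ be the compact form of $G$,
and let $\vol_W(G_c)$ be its volume for the invariant metric
$\|\xi\|^2=-\operatorname{tr}_W(\xi^2)/24\pi$. The following is the
counterpart of the formula $s(R)=1/|G|$.

\begin{theorem}\label{thm:C}
Let $W$ run through one of the following families:
\begin{enumerate}
\item the powers $V^{\oplus n}$ of a representation with $b(V)\ge1$ and
trivial determinant;
\item the faithful irreducible representations of a simple group $G$.
\end{enumerate}
As $\dim W\to\infty$, both $\liminf_{p\to\infty}s(R)$ and
$\limsup_{p\to\infty}s(R)$ are asymptotic to $1/\vol_W(G_c)$. In the first
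case $s(R)\sim1/\vol_W(G_c)$ whenever $n\to\infty$ and
$p/\sqrt n\to\infty$.
\end{theorem}

Finally we state the outcome for two classical families. Let $C_{\ell,n}$
be the Pl\"ucker ring of $\Gr(\ell,n)$, and let $D_{\ell,n}$ be the
coordinate ring of the $n\times n$ matrices of rank at most $\ell$. Write
$\sinc t=\sin(\pi t)/\pi t$ and $t_i=(\ell+1-2i)/2p$, and put
\[
 c_\ell=\prod_{j=1}^{\ell-1}j!,\qquad
 \theta_p=\prod_{i=1}^\ell\sinc t_i,\qquad
 \kappa_p=\sum_{i=1}^\ell\Bigl(\frac{\pi^2}{\sin^2\pi t_i}-\frac1{t_i^2}\Bigr),
\]
where a summand with $t_i=0$ is read as $\pi^2/3$.

\begin{theorem}\label{thm:D}
For each $\ell\ge2$ there is an integer $p_1$ such that the following hold
as $n\to\infty$.
\begin{enumerate}
\item Uniformly for $p\ge p_1$,
\[
 s(C_{\ell,n})\sim\frac{(2\pi)^{\ell^2-\ell}}{\ell\,p^{\ell^2-1}}
 \sum_\lambda\,\prod_{i<j}(\lambda_i-\lambda_j)^2
             \prod_i\sinc(\lambda_i/p)^n .
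\]
The sum is over real sequences $\lambda_1>\dots>\lambda_\ell$ with sum
zero and integral differences.
\item For a fixed prime $p\ge p_1$,
\[
 s(C_{\ell,n})\sim
 \frac{(2\pi)^{\ell^2-\ell}c_\ell^2}{\ell\,p^{\ell^2-1}}\,\theta_p^{\,n}
 \qquad\text{and}\qquad
 s(D_{\ell,n})\sim
 \frac{(2\pi)^{\ell^2-\ell}c_\ell^2}{p^{\ell^2-1}}
 \sqrt{\frac{\pi}{\kappa_pn}}\;\theta_p^{\,2n}.
\]
\item If $p/\sqrt n\to\infty$, then
\[
 s(C_{\ell,n})\sim\frac{c_\ell}{\sqrt\ell\,(2\pi)^{(\ell-1)/2}}
      \Bigl(\frac{12}n\Bigr)^{(\ell^2-1)/2}
 \qquad\text{and}\qquad
 s(D_{\ell,n})\sim\frac{c_\ell}{(2\pi)^{\ell/2}}
      \Bigl(\frac6n\Bigr)^{\ell^2/2}.
\]
\end{enumerate}
\end{theorem}

For $\ell=2$, part~(3) gives $12\sqrt{3/\pi}\,n^{-3/2}$, in agreement with
\cite{Lyle}. Part~(2) shows that in a fixed characteristic the signature
is exponentially smaller than its values for large $p$.

\subsection*{The method}
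Put $q=p^e$ and let $G_e$ be the $e$th Frobenius kernel. As in
\cite{RSVdB1}, decomposing $F^e_*R$ amounts to decomposing $S^{G_e}$ as an
equivariant $S^q$-module. We do not compute the cohomology of $G_e$.
We show instead that nearly all of $S$ is projective over $G_e$. The proof
has three steps.
\begin{enumerate}
\item Projective summands are counted by the rank of the integral of
$G_e$. We find a grading of $W$ for which the leading terms of the root
subgroups commute and act on disjoint sets of variables. Since rank can
only drop on passing to leading terms, an estimate for the additive group
bounds the rank from below, uniformly in $p$ and $e$. The same
degeneration approximates the character of the image of the integral.
\item The projective part is a $G$-equivariant summand when $p$ is large
relative to the representation. We apply this only to a bounded piece of
$W$ and then take tensor products, so that $p_0$ is independent of the
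multiplicities.
\item The $G_e$-invariants of the projective part have the form
$T\otimes S^q$ with $T$ tilting. The fusion rule counts the trivial
summands of $T$, and \eqref{eq:Z} is the limit of this count.
\end{enumerate}
The use of Steinberg modules in the last step goes back to Hashimoto
\cite{Has}. Tilting covariants and fusion rules appear for $\SL_2$ in
\cite{RSVdB1,RSVdB2,Lyle}. Asymptotic projectivity over a fixed finite
group scheme is the theme of \cite{HS,HK}, whereas our group $G_e$ grows
with $e$. The absorption of non-projective parts in tensor products is
familiar from \cite{HM,BS}.

Section~\ref{sec:covariants} collects what we need about covariants.
Section~\ref{sec:integral} carries out the first step, and
Section~\ref{sec:pushforward} proves Theorems~\ref{thm:A}
and~\ref{thm:B}. Theorem~\ref{thm:C} is proved in
Section~\ref{sec:limits} and Theorem~\ref{thm:D} in
Section~\ref{sec:examples}.

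\subsection*{Preliminaries and conventions}
Our reference for representation theory is \cite{Jan}. We assume that $p$
is odd and at least the Coxeter number of each simple factor of $G$.
Modules over graded rings are finitely generated and graded, and
multiplicities count all shifts together. Put
\[
 N=\dim W,\qquad \fn=S^q_{>0},\qquad Q=S/\fn S .
\]
Thus $Q$ is a truncated polynomial ring of dimension $q^N$. Untwisting by
Frobenius identifies $G/G_e$-equivariant $S^q$-modules with
$G$-equivariant $S$-modules and divides weights by $q$. We write $M^{(e)}$
for the $e$th Frobenius twist of a $G$-module $M$.

Characters lie in $\mathbb Z[X]$, with basis $z^w$, and are evaluated by
$z^w(x)=\exp(2\pi i\,w(x))$. For $f\in\mathbb Z[X]$, let $\|f\|$ be the
sum of the absolute values of its coefficients. Let $f_{qX}$ be the sum of
its terms with exponent in $qX$, and let $f^{[q]}$ be the result of
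replacing each $z^w$ by $z^{qw}$. We set
\[
 \delta=\prod_{\alpha\in\Phi}(1-z^\alpha)
 \qquad\text{and}\qquad
 \sigma(f)=\frac1{|\cW|}\sum_{\beta\in p\mathbb Z\Phi}[z^\beta]f .
\]

We use the breadth through the following consequences of its definition.
At least $b(W)$ weights lie outside any proper subgroup of $X$, and at
least $b(W)$ weights lie in any open half-space bounded by a hyperplane
through zero. In characteristic zero, the image of a root vector
$E_\alpha$ contains the weight spaces with
$\langle w,\alpha^\vee\rangle>0$. Hence
\begin{equation}\label{eq:rank}
 \rk(E_\alpha|W)\ge b(W)\qquad(\alpha\in\Phi).
\end{equation}
We exclude the finitely many primes at which the rank of some $E_\alpha$
on some $V_i$ drops. Then \eqref{eq:rank} holds over $k$ for every sum of
copies of the $V_i$.

Call a finite-dimensional $G$-module \emph{small} if its dominant weights
$\mu$ satisfy $\langle\mu+\rho,\alpha^\vee\rangle\le p$ for all
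$\alpha>0$. A small module is semisimple and tilting, since its
composition factors are both Weyl modules and induced modules
\cite[II.5.6, II.4.13]{Jan}. Call a module \emph{good} if it has a good
filtration. Direct summands and tensor products of good modules are good,
and so is the cokernel of an injection between good modules
\cite[II.4.16, II.4.17, II.4.21]{Jan}. We take $p$ so large that
$\bigwedge V$ is small. Then $\bigwedge W$ is good for all multiplicities
$n_i$. The Koszul complex shows by induction on the degree that $S$ is
good.

\section{Modules of covariants and the Steinberg module}\label{sec:covariants}

\begin{lemma}\label{lem:generic}
Let $V_0$ be a representation over $\mathbb Q$ with $b(V_0)\ge g+2$. If
$p$ is large in terms of $V_0$, the following hold for every $W$ having
$V_0$ as a direct summand.
\begin{enumerate}
\item We have $d=\dim R=N-g$. The functor $M\mapsto M^G$ from reflexive
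equivariant $S$-modules to $R$-modules is fully faithful and preserves
rank.
\item Let $K$ be a field containing $S^q$, and put $S_K=S\otimes_{S^q}K$.
Then $S_K$ is a projective $G_e$-module. For each finite-dimensional
$G_e$-module $M$ over $K$,
\[
 \dim_K(M\otimes_KS_K)^{G_e}=q^{N-g}\dim_KM.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
First work in characteristic zero with $A=V_0^*$. By the Hilbert--Mumford
criterion, a point that is not properly stable can be moved into the sum
of the weight spaces that are nonnegative on some nonzero cocharacter. A
stable point with nontrivial stabilizer can be moved into the fixed space
of a nontrivial element of the maximal torus. Only finitely many subspaces
occur, and each has codimension at least $b(V_0)$. So the stable points
with trivial stabilizer have a complement of codimension at least
$b(V_0)-g\ge2$. By \cite{Luna}, they form a $G$-torsor over an open subset
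of the quotient.

Hence there are invariants $f_1,\dots,f_s$ whose common zero locus has
codimension at least two and such that each $A_{f_i}$ is a torsor over its
affine quotient. These properties spread out to all large $p$. For such
$p$ they also hold for $W$, with the same $f_i$, because the quotient of
$\Spec S_{f_i}$ is a vector bundle associated with the torsor $A_{f_i}$.
Reflexive modules and their homomorphisms are determined off codimension
two, so descent along the torsor proves (1).

The group $G_e$ acts freely on this open set. Thus $\Spec S_K$ is a
$G_e$-torsor over $\Spec S_K^{G_e}$, and $S_K^{G_e}$ has dimension
$q^{N-g}$ over $K$. By descent, $(M\otimes_KS_K)^{G_e}$ is locally free of
rank $\dim_KM$ over $S_K^{G_e}$ and is exact in $M$. So $S_K$ is
injective, which over a finite group scheme is the same as projective.
\end{proof}

The $S^q$-module $S^{G_e}$ is reflexive, being the kernel of a map of free
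modules. Its $G/G_e$-invariants are $R$, viewed as a module over
$R^q=(S^q)^G$. Therefore an equivariant decomposition of $S^{G_e}$ gives a
decomposition of $F^e_*R$ with the same ranks, and a summand
$T(\mu)^{(e)}\otimes S^q$ gives a summand $R\{\mu\}$. By
Lemma~\ref{lem:generic}, the $R\{\mu\}$ are indecomposable and pairwise
nonisomorphic up to shift. Of course $R\{0\}=R$.

Let $\St$ be the Steinberg module of highest weight $(q-1)\rho$. It is
self-dual and tilting, and over $G_e$ it is simple and projective
\cite[II.3.18, II.10.2]{Jan}.

\begin{lemma}\label{lem:tilting}
Let $\cP$ be a direct summand of the $G$-equivariant $S^q$-module
$\St\otimes\St\otimes S$. Then there is a graded tilting module $T$ with
\[
 \cP^{G_e}\cong T^{(e)}\otimes S^q
 \qquad\text{and}\qquad
 T^{(e)}\cong(\cP/\fn\cP)^{G_e}.
\]
\end{lemma}
\begin{proof}
Both assertions pass to direct summands by the Krull--Schmidt theorem, so
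we may take $\cP=\St\otimes\St\otimes S$. The functor
\[
 H(M)=(\St\otimes\St\otimes M)^{G_e}=\Hom_{G_e}(\St,\St\otimes M)
\]
is exact and commutes with tensoring by $G/G_e$-modules. If $M$ is good
and $\Delta$ is a Weyl module, then
\[
 \Ext^1_{G/G_e}(\Delta^{(e)},H(M))
 =\Ext^1_G(\St\otimes\Delta^{(e)},\St\otimes M)=0,
\]
because $\St\otimes\Delta^{(e)}$ is a Weyl module \cite[II.3.19]{Jan}. So
$H(M)$ is a good $G/G_e$-module.

Put $\cG=H(S)$. Applying $H$ to the Koszul resolution
$\bigwedge^\bullet W^{(e)}\otimes S\to Q$ shows that the Koszul complex
$\bigwedge^\bullet W^{(e)}\otimes\cG$ is a resolution of $H(Q)$. Hence
$\cG$ is free over $S^q$, with $\cG/\fn\cG=H(Q)$. The terms of this finite
resolution are good, so $\fn\cG$ and $H(Q)$ are good. The same argument
applies after twisting $S$ by a character of $G$.

Multiplication into the socle gives $Q^*\cong Q\otimes(\det W)^{1-q}$.
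Moreover $H(Q)^*\cong H(Q^*)$, since $\St$ is simple, projective and
injective over $G_e$. Thus $H(Q)^*$ is also good, and $H(Q)$ is tilting.
Now $\Ext^1_{G/G_e}(H(Q),\fn\cG)=0$, so $\cG\to H(Q)$ has a graded
equivariant section. It induces an isomorphism $H(Q)\otimes S^q\to\cG$.
\end{proof}

\begin{lemma}\label{lem:fusion}
Let $T$ be tilting, and let $\mu$ be as in Theorem~\ref{thm:B}(2). The
multiplicity of $T(\mu)$ as a summand of $T$ is
$\sigma(\overline{\chi_\mu}\,\delta\,\ch T)$.
\end{lemma}
\begin{proof}
Write $\ch T=\sum_\lambda m_\lambda\chi_\lambda$. The fusion rule
\cite{GM,AP} states that the multiplicity is
$\sum\operatorname{sgn}(v)\,m_{v\cdot\mu}$, where $v$ runs over the
elements of the affine Weyl group $\cW\ltimes p\mathbb Z\Phi$ for which
$v\cdot\mu$ is dominant. Put
$A_\lambda=\sum_{v\in\cW}\operatorname{sgn}(v)z^{v\lambda}$. By Weyl's
character formula, this number is the sum of the coefficients of
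$z^{-\mu-\rho}A_\rho\ch T$ at the points of $p\mathbb Z\Phi$. Averaging
over $\cW$ turns it into $\sigma(\overline{A_{\mu+\rho}}\,A_\rho\ch T)$.
Finally $\overline{A_{\mu+\rho}}\,A_\rho=\overline{\chi_\mu}\,\delta$.
\end{proof}

\section{The integral of a Frobenius kernel}\label{sec:integral}
The Hopf algebra $\Dist(G_e)$ is unimodular \cite[I.9.7]{Jan}. It
therefore has a nonzero two-sided integral $\I$, unique up to a scalar. We
recall how $\I$ detects projective summands. For $G_e$-modules $L$ and
$M$, the image of $\I$ on $L^*\otimes M$ consists of the homomorphisms
$L\to M$ that factor through a projective module. In particular
$\I M=M^{G_e}$ when $M$ is projective. If $L$ is simple, a nonzero map of
this kind extends to an embedding of the injective hull of $L$. So the
rank of $\I$ on $L^*\otimes M$ is the multiplicity of that hull as a
summand of $M$.

Let $E_\alpha^{(j)}$ be the divided powers of the root vectors. Let
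$\pi_0$ be the idempotent in the distribution algebra of the Frobenius
kernel of the torus that projects onto the weights in $qX$. Up to a
scalar,
\begin{equation}\label{eq:integral}
 \I=\Bigl(\prod_{\alpha<0}E_\alpha^{(q-1)}\Bigr)
    \Bigl(\prod_{\alpha>0}E_\alpha^{(q-1)}\Bigr)\pi_0 .
\end{equation}
Indeed, the two products $u^-$ and $u^+$ are the integrals of the
unipotent factors in the triangular decomposition of $\Dist(G_e)$, since
they have extreme weights there. Left and right invariance under these
factors force $\I=u^-hu^+$ with $h$ in the torus factor. As $u^+$ is a
weight vector, we can move $h$ to the right, and then $\I=\I\pi_0$ gives
\eqref{eq:integral}.

\subsection{The additive group}
Let $\mathbb G_a$ act on
\[
 B_m=k[x_1,y_1,\dots,x_{2m},y_{2m}]/(x_j^q,y_j^q:1\le j\le2m)
\]
by $x_j\mapsto x_j+ty_j$ and $y_j\mapsto y_j$. Write $\partial^{(i)}$ for
the coefficient of $t^i$ in this action. The operators $\partial^{(i)}$
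with $i<q$ form a basis of the distribution algebra of the $e$th Frobenius
kernel. This is a local algebra with socle spanned by $\partial^{(q-1)}$.
So the rank of $\partial^{(q-1)}$ on a module is its number of free
summands.

\begin{lemma}\label{lem:additive}
A maximal free summand of $B_m$ has codimension at most
$(11/12)^m\dim B_m$.
\end{lemma}
\begin{proof}
We have $B_m=B_1^{\otimes m}$, and the tensor product of a free module
with any module is free. So it suffices to treat $m=1$. The elements
$y_1$, $y_2$ and $D=x_1y_2-x_2y_1$ are invariant, and
$\partial^{(q-1)}(x_1^sx_2^{s'})=y_1^sy_2^{s'}$ when $s+s'=q-1$. Hence the
image of $\partial^{(q-1)}$ contains
\[
 D^iy_1^{\,q-1-i-a}y_2^{\,q-1-i-a'}
 \qquad\text{for all } i,a,a'\ge0\text{ with }2i+a+a'\le q-1 .
\]
These polynomials have degree less than $q$ in each pair of variables, so
they remain linearly independent in $B_1$. Their number is at least the
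volume $q^3/12$ of the real simplex $2i+a+a'<q$. Thus the free part of
$B_1$ has dimension at least $q^4/12$.
\end{proof}

\subsection{Degeneration of the root subgroups}

\begin{lemma}\label{lem:basis}
Suppose $m\ge1$ and $b(W)\ge6mg^2$. Then $W$ has a basis of weight vectors
that contains distinct vectors $x_{\alpha,j}$ and
$y_{\alpha,j}=E_\alpha x_{\alpha,j}$, for $\alpha\in\Phi$ and
$0\le j\le2m$, with the following properties.
\begin{enumerate}
\item The coefficient of $y_{\beta,i}$ in $E_\gamma x_{\alpha,j}$ is zero
unless $\alpha=\beta=\gamma$ and $i=j$.
\item Among the other basis vectors there are $r$ whose weights form a
basis of $X/pX$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose weight vectors $x_{\alpha,j}\in W$ and $y^*_{\alpha,j}\in W^*$
one pair at a time. Suppose that $t<(2m+1)|\Phi|$ pairs have been chosen
and that the next pair belongs to the root $\alpha$. Let $W'\subset W$ be
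the common kernel of the functionals $y^*$ and $y^*\circ E_\gamma$, for
all earlier $y^*$ and all $\gamma\in\Phi$. Let $W''\subset W^*$ be the
annihilator of the vectors $x$ and $E_\gamma x$, for all earlier $x$ and
all $\gamma$. Both subspaces are stable under the torus and have
codimension at most $t(|\Phi|+1)<3mg^2$.

By \eqref{eq:rank}, the pairing $(y^*,x)\mapsto y^*(E_\alpha x)$ is
nonzero on $W''\times W'$. Choose weight vectors $y^*\in W''$ and
$x\in W'$ with $y^*(E_\alpha x)=1$. By comparing weights we see that $y^*$
vanishes on $x$ and on $E_\gamma x$ for $\gamma\ne\alpha$.

At the end of this process, the functionals $y^*_{\alpha,j}$ are dual to
the vectors $y_{\alpha,j}$, and their common kernel contains the
$x_{\alpha,j}$. The latter are independent, being dual to the functionals
$y^*_{\alpha,j}\circ E_\alpha$. Extend them to a weight basis of that
kernel. This proves (1). Fewer than $b(W)$ basis vectors have been named,
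so the weights of the others generate $X$. This gives (2).
\end{proof}

For $\beta\ge150g^3$, put $\varepsilon(\beta)=\exp(-\beta/300g^2)$.

\begin{proposition}\label{prop:integral}
Suppose $b(W)\ge\beta\ge150g^3$, and put $\varepsilon=\varepsilon(\beta)$.
The following hold for every $q=p^e$.
\begin{enumerate}
\item For every finite-dimensional $G_e$-module $L$, the rank of $\I$ on
$L\otimes Q$ is at least $(1-\varepsilon)q^{N-g}\dim L$.
\item There is $\Theta\in\mathbb Z[qX]$ with $0\le\Theta\le\ch(\I Q)$
coefficientwise, such that
\[
 \|\Theta\|\ge(1-\varepsilon)q^{N-g}
 \qquad\text{and}\qquad
 \bigl\|\delta^{[q]}\Theta-(\delta\ch Q)_{qX}\bigr\|
 \le4^{|\Phi|}\varepsilon\,q^{N-g}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Put $m=\lfloor\beta/6g^2\rfloor$. Then $m\ge25g$ and $m\ge\beta/12g^2$.
Since $\log(12/11)>0.087$,
\begin{equation}\label{eq:epsilon}
 |\Phi|\,(11/12)^m\le(11/12)^{m/2}\le\varepsilon .
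\end{equation}
Take the basis of Lemma~\ref{lem:basis}. For $1\le j\le2m$, give
$x_{\alpha,j}$ degree $2$ and $y_{\alpha,j}$ degree $0$. Give all other
basis vectors degree $1$, including the pairs with $j=0$. This defines an
auxiliary grading on $Q$. Write
\[
 Q=B\otimes Q',\qquad B=\bigotimes_{\alpha\in\Phi}B_\alpha,
\]
where $B_\alpha\cong B_m$ is generated by the $x_{\alpha,j}$ and
$y_{\alpha,j}$ with $j\ge1$, and $Q'$ by the variables of degree $1$. Let
$\partial_\alpha^{(i)}$ be the operator $\partial^{(i)}$ on the factor
$B_\alpha$.

\smallskip\noindent\emph{The leading term of the integral.}
The root subgroup of $\alpha$ acts on $Q$ by algebra automorphisms, and it
sends a basis vector $v$ of $W$ to $\sum_it^iE_\alpha^{(i)}v$. Give $t$
degree $2$. Every term of this sum then has degree at least $\deg v$. By
Lemma~\ref{lem:basis}(1), the only terms of degree exactly $\deg v$ are
$v$ itself and, when $v=x_{\alpha,j}$ with $j\ge1$, the term
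$ty_{\alpha,j}$. It follows that $E_\alpha^{(i)}$ lowers degrees on $Q$ by
at most $2i$, and that its component of degree $-2i$ is
$\partial_\alpha^{(i)}$.

Place $L$ in degree zero. The same statement then holds on $L\otimes Q$,
with $1\otimes\partial_\alpha^{(i)}$. By \eqref{eq:integral}, the
component of $\I$ of lowest possible degree is
\[
 \I'=\Bigl(1\otimes\prod_{\alpha\in\Phi}\partial_\alpha^{(q-1)}\Bigr)\pi_0 .
\]
The rank of a linear map of graded spaces is at least the rank of its
lowest component. Thus $\rk\I\ge\rk\I'$. When $L=k$, both operators
preserve the weight spaces of the torus, and the inequality holds on each
of them.

\smallskip\noindent\emph{The rank.}
Let $F_\alpha\subset B_\alpha$ be a maximal free summand, chosen to be
spanned by weight vectors, and put
$J_\alpha=\partial_\alpha^{(q-1)}B_\alpha=\partial_\alpha^{(q-1)}F_\alpha$.
Put $F=\bigotimes F_\alpha$ and $J=\bigotimes J_\alpha$. By
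Lemma~\ref{lem:additive} and \eqref{eq:epsilon},
\begin{equation}\label{eq:free}
 q^{|\Phi|}\dim J=\dim F\ge(1-\varepsilon)\dim B .
\end{equation}
The image of $\I'$ is $\pi_0(L\otimes J\otimes Q')$. The $r$ variables of
Lemma~\ref{lem:basis}(2) generate a tensor factor $Q''$ of $Q'$ whose
weights represent each class of $X/qX$ exactly once. So $\pi_0$ divides
the dimension by $q^r$, and (1) follows from \eqref{eq:free}. The same
count shows that
\[
 \Theta=(\ch J\,\ch Q')_{qX}
\]
satisfies $0\le\Theta\le\ch(\I Q)$ and
$\|\Theta\|\ge(1-\varepsilon)q^{N-g}$.

\smallskip\noindent\emph{The character.}
Since $F_\alpha$ is free with socle $J_\alpha$, we have
$(1-z^{-q\alpha})\ch J_\alpha=(1-z^{-\alpha})\ch F_\alpha$. Multiplying
over all roots gives
\begin{equation}\label{eq:difference}
 (\delta\ch Q)_{qX}-\delta^{[q]}\Theta
 =\bigl(\delta\,\ch(B/F)\,\ch Q'\bigr)_{qX}.
\end{equation}
Put $h_w=1+z^w+\dots+z^{(q-1)w}$, so that $\ch Q'$ is a product of such
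factors. The identity
\[
 (z^w-z^{w'})h_wh_{w'}=(z^{qw}-1)h_{w'}-(z^{qw'}-1)h_w
\]
shows that $\|(1-z^\alpha)h_wh_{w+\alpha}\|\le4q$. Apply this for each
root $\alpha$ to the pair $x_{\alpha,0},y_{\alpha,0}$, which belongs to
$Q'$. This uses every factor of $\delta$. Also
$\|(f\ch Q'')_{qX}\|\le\|f\|$ for every $f$. By \eqref{eq:free}, the norm
of \eqref{eq:difference} is therefore at most
\[
 \varepsilon\,(4q)^{|\Phi|}q^{N-2|\Phi|-r}=4^{|\Phi|}\varepsilon\,q^{N-g}.
 \qedhere
\]
\end{proof}

\section{Frobenius pushforward on the invariant ring}\label{sec:pushforward}
Assume the hypotheses of Theorem~\ref{thm:A}. Let $n_0$ be the least
integer with $n_0b(V)\ge150g^3$, and put
\[
 V_0=V^{\oplus n_0},\qquad N_0=\dim V_0,\qquad S_0=\Sym(V_0),\qquad
 \varepsilon_0=\varepsilon(n_0b(V)).
\]
These data do not depend on the $n_i$. We take $p$ large enough for
Lemma~\ref{lem:generic} to apply to $V_0$.

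\subsection{The projective part}

\begin{lemma}\label{lem:split}
If $p$ is large in terms of $V_0$, then for every $e$ there is a
decomposition $S_0=\cP_0\oplus\cN_0$ of $G$-equivariant $S_0^q$-modules
with the following properties.
\begin{enumerate}
\item $\cP_0$ is an equivariant direct summand of
$\St\otimes\St\otimes\cP_0$.
\item For every field $K$ containing $S_0^q$ and every finite-dimensional
$G_e$-module $M$ over $K$,
\[
 \dim_K(M\otimes_{S_0^q}\cN_0)^{G_e}\le\varepsilon_0\,q^{N_0-g}\dim_KM .
\]
In particular $\rk\cN_0\le\varepsilon_0\,q^{N_0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathscr C$ be the category of graded $G_e$-equivariant
$S_0^q$-modules with maps of degree zero. Let $Q_0$ be the truncated
polynomial ring of $V_0$, and let $P$ be a maximal projective summand of
the graded $G_e$-module $Q_0$. The inclusion $P\to Q_0$ lifts to a map
$P\otimes S_0^q\to S_0$ in $\mathscr C$. The projection $Q_0\to P$ lifts
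to a map $S_0\to P\otimes S_0^q$ in $\mathscr C$, because the surjection
\[
 \Hom_{S_0^q}(S_0,P\otimes S_0^q)\longrightarrow Q_0^*\otimes P
\]
has projective target and so splits over $G_e$. The composite of the two
lifts is an automorphism by Nakayama's lemma. Thus $P\otimes S_0^q$ is a
summand of $S_0$ in $\mathscr C$. By maximality of $P$, its complement has
no nonzero summand of this form.

We now make this summand $G$-equivariant. The group $G/G_e$ acts on the
finite-dimensional algebra $A=\Hom_{\mathscr C}(S_0,S_0)$. Since $S_0$ is
generated over $S_0^q$ in degrees less than $N_0q$, the untwisted weights
of $A$ lie in a bounded set that depends only on $V_0$. The same holds for
$A'=\Hom_{\mathscr C}(S_0,\St\otimes\St\otimes S_0)$. Take $p$ so large
that $A$ and $A'$ are small, and hence semisimple, for all $e$.

The projection onto $P\otimes S_0^q$ becomes a central idempotent of
$A/\operatorname{rad}A$, because this summand and its complement have no
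indecomposable summand in common. The connected group $G$ fixes that
idempotent. By semisimplicity, the map
$A^G\to(A/\operatorname{rad}A)^G$ is surjective, and its kernel is
nilpotent. So the idempotent lifts to $A^G$. Let $\cP_0$ and $\cN_0$ be
the image and kernel of a lift. Any two idempotent lifts are conjugate in
$A$, so $\cP_0\cong P\otimes S_0^q$ in $\mathscr C$.

The invariant pairing on $\St$ gives a surjection
$\St\otimes\St\otimes\cP_0\to\cP_0$. As $\cP_0$ is projective in
$\mathscr C$, the induced map
\[
 \Hom_{\mathscr C}(\cP_0,\St\otimes\St\otimes\cP_0)
 \longrightarrow\Hom_{\mathscr C}(\cP_0,\cP_0)
\]
is surjective. Its source is a summand of $A'$ and is semisimple. So the
identity has a $G$-invariant preimage, which proves (1).

By Lemma~\ref{lem:generic}(2), the module $\cN_0\otimes_{S_0^q}K$ is
projective. Both sides of the inequality in (2) are therefore additive in
exact sequences, and we may take $M=L\otimes_kK$ with $L$ simple. By the
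maximality of $P$ and Proposition~\ref{prop:integral}(1),
\[
 \dim(L\otimes P)^{G_e}=\rk(\I\,|\,L\otimes Q_0)
 \ge(1-\varepsilon_0)q^{N_0-g}\dim L .
\]
Subtracting this from the formula in Lemma~\ref{lem:generic}(2) proves the
inequality. The last assertion is the case of the regular representation.
\end{proof}

This is the last condition on $p$, and it fixes $p_0$. Define
$f_e\in\mathbb Z[X]$ by
\[
 f_e^{[q]}=(\delta\ch Q)_{qX}.
\]

\begin{proposition}\label{prop:decomposition}
For every $e\ge1$ there are a graded tilting module $T_e$ and an
$R$-module $M_e$ with $F^e_*R\cong(T_e\otimes S)^G\oplus M_e$. The weights
of $T_e$ lie in $\sum_w[0,1]w$, and
\[
 \rk M_e\le\eta\,q^d,\qquad
 \|\delta\ch T_e-f_e\|\le\bigl(2^{|\Phi|+1}+4^{|\Phi|}\bigr)\eta\,q^d .
\]
\end{proposition}
\begin{proof}
Put $n=\min_in_i$ and $t=\lfloor n/n_0\rfloor$. Since $n\ge n_0$, we have
$tn_0b(V)\ge\nu/2$, and so $\varepsilon_0^t\le\eta$. Write
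$S=S_0^{\otimes t}\otimes S_1$, where $S_1$ is the symmetric algebra of
the remaining summands of $W$. Expanding the tensor power gives
\[
 S=\cP\oplus\cN,\qquad \cN=\cN_0^{\otimes t}\otimes S_1,
\]
where $\cP$ is a sum of tensor products that each have a factor $\cP_0$.
By Lemma~\ref{lem:split}(1), $\cP$ is a summand of
$\St\otimes\St\otimes\cP$, and hence of $\St\otimes\St\otimes S$.
Lemma~\ref{lem:tilting} gives $\cP^{G_e}\cong T_e^{(e)}\otimes S^q$ with
$T_e$ tilting.

Apply Lemma~\ref{lem:split}(2) to one factor $\cN_0$ of $\cN$. Take for
$K$ the fraction field of $S^q$, and for $M$ the product of the other
factors, extended to $K$. Then
$\dim_KM\le\varepsilon_0^{t-1}q^{N-N_0}$, so
\[
 \rk\cN^{G_e}\le\varepsilon_0^t\,q^{N-g}\le\eta\,q^d .
\]
Taking $G$-invariants gives the decomposition of $F^e_*R$ and the bound on
$\rk M_e$. It also shows that $\dim T_e\ge(1-\eta)q^d$.

The module $\cP/\fn\cP$ is a projective $G_e$-summand of $Q$. Hence
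\[
 T_e^{(e)}\cong(\cP/\fn\cP)^{G_e}=\I(\cP/\fn\cP)\subset\I Q,
\]
which proves the assertion about weights. The operator $\I$ is
$S^q$-linear on the free module $S$ and has generic rank $q^d$, by
Lemma~\ref{lem:generic}(2). So $\dim\I Q\le q^d$.

Now take $\Theta$ from Proposition~\ref{prop:integral} with $\beta=\nu$,
and note that $\varepsilon(\nu)\le\eta$. Both $(\ch T_e)^{[q]}$ and
$\Theta$ lie coefficientwise between $0$ and $\ch(\I Q)$, and both have
norm at least $(1-\eta)q^d$. Therefore
\[
 \|(\ch T_e)^{[q]}-\Theta\|\le2\eta\,q^d .
\]
Multiply by $\delta^{[q]}$, whose norm is at most $2^{|\Phi|}$, and use
Proposition~\ref{prop:integral}(2).
\end{proof}

\subsection{The limit over the Frobenius iterates}

\begin{lemma}\label{lem:limit}
Suppose $b(W)>g$. The integral $Z_p(W;\mu)$ converges absolutely, and
\[
 \lim_{e\to\infty}q^{g-N}\sigma(\overline{\chi_\mu}\,f_e)=Z_p(W;\mu).
\]
Moreover $Z_p(W)=Z_\infty(W)$ when $p$ is large in terms of $W$.
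\end{lemma}
\begin{proof}
The number $|\cW|\,\sigma(\overline{\chi_\mu}f_e)$ is the sum of the
coefficients of $\overline{\chi_\mu}^{\,[q]}\delta\ch Q$ at the points of
$pq\mathbb Z\Phi$. By orthogonality of characters, it is the mean of this
function over the subgroup $q^{-1}\Lambda_p/Y$ of $Y_{\mathbb R}/Y$. Let
$\Omega$ be a half-open fundamental parallelepiped for $Y$ centered at
zero. Then
\begin{equation}\label{eq:mean}
 q^{g-N}\sigma(\overline{\chi_\mu}f_e)
 =\frac1{|\cW|}\int_{\Lambda_p\cap q\Omega}
  \overline{\chi_\mu(x)}\;q^{|\Phi|}\delta(x/q)
  \prod_w\frac{h_w(x/q)}q\,dx .
\end{equation}
As $q\to\infty$, the integrand converges pointwise to that of
$Z_p(W;\mu)$.

To dominate it, put $b=b(W)$. For $y\in Y_{\mathbb R}/Y$, let $\psi(y)$ be
the $b$th largest of the distances from the numbers $w(y)$ to $\mathbb Z$.
If $y\ne0$, the characters that are integral on $y$ form a proper subgroup
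of $X$, so $\psi(y)>0$. The function $\psi$ is continuous, and it is
homogeneous of degree one near zero. Hence $\psi(y)\ge c|y|$ on $\Omega$
for some $c>0$. Now
\[
 |h_w(y)|\le\min\Bigl\{q,\ \frac1{2\operatorname{dist}(w(y),\mathbb Z)}\Bigr\}
 \qquad\text{and}\qquad
 |\delta(y)|\le\prod_{\alpha>0}(2\pi\alpha(y))^2 .
\]
So the integrand in \eqref{eq:mean} is $O((1+|x|)^{|\Phi|-b})$, uniformly
in $q$. This is integrable, since $b-|\Phi|>r$ and each translate of
$\Omega$ has mass one. Dominated convergence proves the first assertion.

The same argument, with $\Lambda_\infty$ in place of $\Lambda_p$, shows
that $q^{g-N}[z^0]f_e$ tends to $|\cW|Z_\infty(W)$. The support of $f_e$
lies in a bounded set independent of $p$ and $e$. For large $p$ this set
meets $p\mathbb Z\Phi$ only in zero, and the last assertion follows.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}]
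Theorem~\ref{thm:B}(1) is contained in
Proposition~\ref{prop:decomposition}. Let $\mu$ be as in part~(2), so that
$\|\chi_\mu\|=\dim T(\mu)$. By Lemma~\ref{lem:fusion}, the multiplicity of
$R\{\mu\}$ in $(T_e\otimes S)^G$ is
$\sigma(\overline{\chi_\mu}\,\delta\ch T_e)$. Its multiplicity in $M_e$ is
at most $\eta q^d$. Hence
\[
 |a_e(\mu)-\sigma(\overline{\chi_\mu}f_e)|
 \le\bigl(1+2^{|\Phi|}\bigr)^2\eta\,q^d\dim T(\mu)
 \le4^g\eta\,q^d\dim T(\mu).
\]
Divide by $q^d$ and apply Lemma~\ref{lem:limit}. This proves
Theorem~\ref{thm:B}(2), and Theorem~\ref{thm:A} is the case $\mu=0$.
\end{proof}

\section{Characteristic limits}\label{sec:limits}
In this section the weights of $W$ sum to zero. The phases in \eqref{eq:Z}
then cancel, and
\begin{equation}\label{eq:sinc}
 Z_p(W)=\frac1{|\cW|}\int_{\Lambda_p}\Pi(x)\prod_w\sinc w(x)\,dx,
 \qquad \Pi(x)=\prod_{\alpha>0}(2\pi\alpha(x))^2 .
\end{equation}
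Since $\Lambda_p$ contains $p^{-1}Y$, each translate of $p^{-1}\Omega$ has
mass $p^{-r}$ for the measure on $\Lambda_p$. So we may treat these
integrals as Riemann sums.

\begin{lemma}\label{lem:irreducible}
If $G$ is simple and $W$ is faithful and irreducible over $\mathbb Q$,
then
\[
 \max_ww(x)^2\le\frac gN\sum_ww(x)^2\quad(x\in Y_{\mathbb R})
 \qquad\text{and}\qquad b(W)\ge\frac N{3g}.
\]
\end{lemma}
\begin{proof}
Let $\lambda$ be the highest weight. The trace of the Casimir operator
gives
\begin{equation}\label{eq:casimir}
 \sum_ww(x)^2=\frac Ng(\lambda,\lambda+2\rho)\,|x|^2 .
\end{equation}
Since $|w|\le|\lambda|$, the first inequality follows. It implies
$\sum_w|w(x)|\ge(N/g)\max_w|w(x)|$. As $\sum_ww(x)=0$, at least $N/2g$
weights are positive on any $x\ne0$, and at least $N/2g$ are negative.

A proper finitely generated submonoid of $X$ either lies in a closed
half-space or is a subgroup. So it remains to count the weights outside a
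proper subgroup $X'$. We may assume that $X'$ contains a weight. The
weights generate $X$ and are congruent modulo roots, so $X'$ misses some
root $\alpha$. Then no two consecutive weights of an $\alpha$-string lie
in $X'$. The nontrivial summands of $W$ for the corresponding
$\mathfrak{sl}_2$ have total dimension at least $N/g$, by the first
paragraph with $x=\alpha^\vee$. At least a third of their weights lie
outside $X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In both cases $\sum_ww(x)^2=\tau|x|^2$ for a fixed Euclidean norm. In the
first case $\tau=n$. In the second case $\tau=O(N^3)$ by
\eqref{eq:casimir}, because $\langle\lambda,\alpha^\vee\rangle<N$ for all
$\alpha$. In both cases there is a constant $C$ with
\begin{equation}\label{eq:spread}
 \max_ww(x)^2\le C\tau|x|^2/N .
\end{equation}
Substitute $x=y/\sqrt\tau$ in \eqref{eq:sinc}. By \eqref{eq:spread} and
the expansion $\log\sinc t=-\pi^2t^2/6+O(t^4)$,
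\[
 \prod_w\sinc\bigl(w(y)/\sqrt\tau\bigr)\longrightarrow
 \exp(-\pi^2|y|^2/6)\qquad(N\to\infty),
\]
uniformly on compact sets.

Again by \eqref{eq:spread}, at least $N/2C$ weights satisfy
$w(y)^2/\tau\ge|y|^2/2N$. Since $|\sinc t|\le(1+t^2)^{-1/2}$, the product
is bounded in absolute value by $(1+|y|^2/2N)^{-N/4C}$. This bound
decreases with $N$, and for large $N$ it is $O((1+|y|)^{-g-1})$. Therefore
\begin{equation}\label{eq:gauss}
 Z_\infty(W)\sim\frac1{|\cW|}\int_{Y_{\mathbb R}}\Pi(x)
   \exp\Bigl(-\frac{\pi^2}6\sum_ww(x)^2\Bigr)dx,
\end{equation}
and the right side is a positive constant times $\tau^{-g/2}$. In the
first case, the substitution turns $Z_p(W)$ into a Riemann sum of mesh
$\sqrt n/p$. The same bounds then give \eqref{eq:gauss} for $Z_p(W)$ when
$p/\sqrt n\to\infty$.

For $\xi=2\pi ix$, the exponential in \eqref{eq:gauss} equals
$\exp(-\pi\|\xi\|^2)$, whose integral over the Lie algebra of $G_c$ is
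one. By Weyl's integration formula on that Lie algebra, the right side of
\eqref{eq:gauss} is $1/\vol_W(G_c)$.

Finally, the error in Theorem~\ref{thm:A} is exponentially small in $N$.
In the second case this follows by taking $V=W$ and using
Lemma~\ref{lem:irreducible}. The error is thus negligible compared with
$\tau^{-g/2}$. As $Z_p(W)=Z_\infty(W)$ for $p\gg0$, the theorem follows.
\end{proof}

For the powers of one representation, the main term dominates the error
however $p$ and $n$ are related.

\begin{corollary}\label{cor:ratio}
Suppose that $b(V)\ge1$ and that $V$ has trivial determinant. There is an
integer $p_1$ such that, for $W=V^{\oplus n}$, the ratio $s(R)/Z_p(W)$
tends to $1$ exponentially fast in $n$, uniformly for $p\ge p_1$.
\end{corollary}
\begin{proof}
Let $j(x)$ be the product of $\sinc w(x)$ over the weights of $V$. Choose
a ball around zero on which $j>0$. Outside it we have $|j|\le\theta$ for
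some $\theta<1$, since the weights span $X_{\mathbb R}$. We may assume
$\theta\ge\exp(-1/600g^2)$. The function $\Pi|j|^{g+1}$ is
$O((1+|x|)^{-r-1})$, so its integral over $\Lambda_p$ is bounded
independently of $p$. Thus the complement of the ball contributes
$O(\theta^n)$ to $Z_p(W)$, uniformly in $p$.

Choose $\theta'\in(\theta,1)$, and a nonempty open subset of the ball on
which $j\ge\theta'$ and $\Pi$ is bounded away from zero. For all large $p$
its mass in $\Lambda_p$ is bounded away from zero. The integrand is
nonnegative on the ball, so $Z_p(W)\ge c\,\theta'^{\,n}-O(\theta^n)$ with
$c>0$ independent of $p$. The error in Theorem~\ref{thm:A} is
$O(\theta^n)$.
\end{proof}

\section{Explicit signatures}\label{sec:examples}
In every characteristic, $C_{\ell,n}$ is the invariant ring of $\SL_\ell$
on $n$ copies of $V=k^\ell$, and $D_{\ell,n}$ is the invariant ring of
$\GL_\ell$ on $n$ copies of $V=k^\ell\oplus(k^\ell)^*$ \cite{DP}. In both
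cases $b(V)\ge1$ and the determinant is trivial, so the results of
Section~\ref{sec:limits} apply.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\mathcal L$ be the lattice of vectors $\lambda\in\mathbb R^\ell$ with
sum zero and integral differences. For $\SL_\ell$ we have
$\Lambda_p=p^{-1}\mathcal L$, and each point has mass $1/\ell p^{\ell-1}$.
The function $\Pi$ vanishes unless the coordinates are distinct. So
\eqref{eq:sinc} is the sum in part~(1), and that part follows from
Corollary~\ref{cor:ratio}.

For part~(2), enlarge $p_1$ so that $p>\ell$ and $\theta_p>1/\pi$ for all
$p\ge p_1$. Consider a point $x=\lambda/p+v(1,\dots,1)$, where
$\lambda\in\mathcal L$ is strictly decreasing and $v\in\mathbb R$. If some
$|x_i|\ge1$, then $\prod_i|\sinc x_i|\le1/\pi$. Otherwise $\lambda$ lies
in a finite set. The vector $\lambda$ majorizes
$\rho=(pt_1,\dots,pt_\ell)$, and $\log\sinc$ is even and strictly concave
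on $(-1,1)$. Hence
\[
 \prod_i\sinc x_i\le\prod_i\sinc(t_i+v)\le\theta_p,
\]
and equality holds throughout only for $\lambda=\rho$ and $v=0$.

Taking $v=0$, we see that the term $\lambda=\rho$ dominates the sum in
part~(1). Since $\prod_{i<j}(\rho_i-\rho_j)=c_\ell$, this gives the
formula for $C_{\ell,n}$. For $\GL_\ell$, the group $\Lambda_p$ is the
union of the lines $\lambda/p+\mathbb R(1,\dots,1)$ with
$\lambda\in\mathcal L$, and each line carries the measure $p^{1-\ell}dv$.
On the line through $\rho/p$,
\[
 \log\prod_i\sinc(t_i+v)^2=2\log\theta_p-\kappa_pv^2+O(v^4).
\]
Laplace's method now gives the formula for $D_{\ell,n}$.

For part~(3) we use Theorem~\ref{thm:C} and evaluate \eqref{eq:gauss} by
Mehta's integral \cite{Mehta},
\[
 \int_{\mathbb R^\ell}\prod_{i<j}(x_i-x_j)^2\exp(-a|x|^2/2)\,dx
 =(2\pi)^{\ell/2}a^{-\ell^2/2}\,\ell!\,c_\ell .
\]
For $\GL_\ell$, take $a=2\pi^2n/3$ and multiply by
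$(2\pi)^{\ell^2-\ell}/\ell!$. For $\SL_\ell$, take $a=\pi^2n/3$ and
multiply by the same factor. In this case we also divide by
$\sqrt{2\pi/a}$, to pass to the hyperplane $\sum x_i=0$, and by the
covolume $\sqrt\ell$ of $Y$ in that hyperplane. This gives the two stated
expressions.
\end{proof}

For $\ell=2$, part~(1) reads
\[
 s(C_{2,n})\sim\frac{2\pi^2}{p^3}\sum_{j\ge1}j^2
 \Bigl(\frac{\sin(\pi j/2p)}{\pi j/2p}\Bigr)^{2n}.
\]
The right side is a Riemann sum for
$\frac{16}\pi\int_0^\infty t^2(\sin t/t)^{2n}\,dt$, the integral that
appears in \cite{Lyle} by a different route.

\section{Concluding remarks}
Our results are asymptotic in the representation. They give no information
about a small fixed example, or about determinantal rings whose rank is
comparable to the size of the matrix. They also leave out the primes below
$p_0$.

We do not decide whether $R$ has FFRT, or whether $s(R)$ converges as
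$p\to\infty$ for a fixed $W$. Theorems~\ref{thm:A} and~\ref{thm:B} bound
the possible failure of either property. All but finitely many types of
Frobenius summands together occupy a proportion at most $\eta$ of each
pushforward, and all limit points of $s(R)$ lie within $4^g\eta$ of
$Z_\infty(W)$. An exact formula would require an understanding of the
modules $M_e$. For $\Gr(2,n)$ they contain the syzygy modules of
\cite{RSVdB2}.

\begin{thebibliography}{RSVdB2}
\bibitem[AA]{AA} R.~Ajit and D.~Apsley, \emph{Uniform positivity of the
$F$-signature and pure descent of klt singularities}, arXiv:2611.26163.
\bibitem[AP]{AP} H.~H.~Andersen and J.~Paradowski, \emph{Fusion categories
arising from semisimple Lie algebras}, Comm. Math. Phys. \textbf{169}
(1995), 563--588.
\bibitem[BS]{BS} D.~Benson and P.~Symonds, \emph{The non-projective part
of the tensor powers of a module}, J. London Math. Soc. \textbf{101}
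(2020), 828--856.
\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{A characteristic free
approach to invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.
\bibitem[GM]{GM} G.~Georgiev and O.~Mathieu, \emph{Fusion rings for
modular representations of Chevalley groups}, Contemp. Math. \textbf{175}
(1994), 89--100.
\bibitem[HM]{HM} C.~Han and P.~Monsky, \emph{Some surprising Hilbert--Kunz
functions}, Math. Z. \textbf{214} (1993), 119--135.
\bibitem[Has]{Has} M.~Hashimoto, \emph{Good filtrations of symmetric
algebras and strong $F$-regularity of invariant subrings}, Math. Z.
\textbf{236} (2001), 605--623.
\bibitem[HK]{HK} M.~Hashimoto and F.~Kobayashi, \emph{Generalized
$F$-signatures of the rings of invariants of finite group schemes},
arXiv:2304.12138.
\bibitem[HS]{HS} M.~Hashimoto and P.~Symonds, \emph{The asymptotic
behavior of Frobenius direct images of rings of invariants},
arXiv:1509.02592.
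\bibitem[HMPT]{HMPT} H.~Huang, C.~Meng, S.~Pande and Y.~Tarasova,
\emph{The $F$-signature of determinantal rings}, arXiv:2609.32955.
\bibitem[HL]{HL} C.~Huneke and G.~Leuschke, \emph{Two theorems about
maximal Cohen--Macaulay modules}, Math. Ann. \textbf{324} (2002),
391--404.
\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic
groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[Lu]{Luna} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math.
France \textbf{33} (1973), 81--105.
\bibitem[LP]{LP} H.~Luo and T.~Polstra, \emph{Uniform bounds of
$F$-signature and effective ideal containments}, arXiv:2611.25974.
\bibitem[Ly]{Lyle} J.~Lyle, \emph{Frobenius multiplicities and
$F$-signatures of Grassmannians of two-planes}, arXiv:2610.00362.
\bibitem[Me]{Mehta} M.~L.~Mehta, \emph{Random matrices}, 3rd ed.,
Elsevier, 2004.
\bibitem[RSVdB1]{RSVdB1} T.~Raedschelders, \v S.~\v Spenko and M.~Van den
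Bergh, \emph{The Frobenius morphism in invariant theory},
arXiv:1705.01832.
\bibitem[RSVdB2]{RSVdB2} T.~Raedschelders, \v S.~\v Spenko and M.~Van den
Bergh, \emph{The Frobenius morphism in invariant theory II},
arXiv:1901.10956.
\bibitem[Si]{Singh} A.~K.~Singh, \emph{The $F$-signature of an affine
semigroup ring}, J. Pure Appl. Algebra \textbf{196} (2005), 313--321.
\bibitem[SVdB]{SVdB} K.~E.~Smith and M.~Van den Bergh, \emph{Simplicity of
rings of differential operators in prime characteristic}, Proc. London
Math. Soc. \textbf{75} (1997), 32--62.
\bibitem[TY]{TY} S.~Takagi and T.~Yamaguchi, \emph{On the uniform
positivity of $F$-signature under reduction modulo $p$}, arXiv:2507.16566.
\bibitem[Tu]{Tucker} K.~Tucker, \emph{$F$-signature exists}, Invent. Math.
\textbf{190} (2012), 743--765.
\bibitem[VK]{VK} M.~Von Korff, \emph{$F$-signature of affine toric
varieties}, arXiv:1110.0552.
\bibitem[WY]{WY} K.-i.~Watanabe and K.-i.~Yoshida, \emph{Minimal relative
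Hilbert--Kunz multiplicity}, Illinois J. Math. \textbf{48} (2004),
273--294.
\end{thebibliography}
\end{document}
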